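\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\def\F{{\mathbb F}}
\def\E{{\mathbb E}}
\def\cO{{\mathcal O}}
\def\cR{{\mathcal R}}
\def\cS{{\mathcal S}}
\def\eps{{\varepsilon}}
\def\tpi{{\widetilde\pi}}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Approximation to Carlitz zeta values]{The Carlitz zeta values over $\F_2$ have irrationality exponent $2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\zeta$ be the Carlitz zeta function of $\F_q[\theta]$. We prove that the irrationality exponent of $\zeta(s)$ is at most $q$ for every $s\ge1$. For $q=2$ it is therefore equal to $2$, and the same holds for every irrational element of the field generated by the Carlitz period. For every $q$, we show that the one-unit part of the Carlitz period has irrationality exponent $\max\{2,q-1\}$, and that Mahler's exponent $w_n$ of each of these numbers equals $n$ for infinitely many $n$.
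\end{abstract}

\maketitle

\section{Introduction}

Let $q$ be a power of a prime $p$. Set $A=\F_q[\theta]$, $K=\F_q(\theta)$, and $K_\infty=\F_q((\theta^{-1}))$, with the absolute value $|\xi|=q^{\deg\xi}$. The height $H(P)$ of a polynomial $P$ in $A[X]$ is the largest absolute value of its coefficients. For $\xi$ in $K_\infty$ transcendental over $K$ and $n\ge1$, Mahler's exponent $w_n(\xi)$ is the infimum of the real numbers $w$ such that
$$
|P(\xi)|\ge H(P)^{-w}
$$
for all but finitely many $P$ in $A[X]$ of degree at most $n$. The {\it irrationality exponent} of $\xi$ is $\mu(\xi)=w_1(\xi)+1$. The sequence $(w_n(\xi))_{n\ge1}$ is non-decreasing and is invariant under the action of ${\rm PGL}_2(K)$ on $\xi$. The box principle gives $w_n(\xi)\ge n$, and Sprind\v zuk \cite{Sp} proved that equality holds for almost all $\xi$. In Mahler's classification, adapted to this setting by Bundschuh \cite{Bun}, $\xi$ is an {\it $S$-number} if $w_n(\xi)/n$ is bounded.

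In 1935, Carlitz \cite{Ca} introduced the analogues
$$
\zeta(s)=\sum_{a\in A,\ a\ {\rm monic}}a^{-s},\quad s\ge1,
$$
of the values of the Riemann zeta function, together with an analogue $\tpi$ of $2\pi i$. The latter can be written as
$$
\tpi=\theta(-\theta)^{1/(q-1)}\varpi^{-1},\quad\hbox{where}\quad
\varpi=\prod_{j\ge1}\bigl(1-\theta^{1-q^j}\bigr)\in K_\infty .
$$
He showed that $\zeta(s)$ is a rational multiple of $\tpi^s$, hence of $\varpi^{-s}$, when $q-1$ divides $s$. The transcendence of $\tpi$, and so of $\varpi$, is due to Wade \cite{Wa}, and that of every $\zeta(s)$ to Yu \cite{Yu}. As for their real counterparts, the next problem is to determine how well these numbers can be approximated.

In a few cases, truncating a series or a product gives rational approximations which are so good that a lemma of Voloch \cite{Vo} yields the irrationality exponent. This happens for $\zeta(s)$ when $q\ge3$ and $s\le q$, and for $\varpi$ when $q\ge5$. Irrationality measures for small $s$ were studied by Ch\'erif and de Mathan \cite{CM}; see \cite[Chapters 9 and 10]{Th} for further references. A different approach was opened by Denis \cite{De00,De06}, who noticed that $\tpi$ and the Carlitz logarithms are within the reach of Mahler's method; see also \cite{Pe}. Over number fields, this method leads to bounds of the form $w_n\le Cn$ with an unspecified constant $C$, see \cite[Chapter 4]{Ni}, rather than to exact values. To our knowledge, no bound for $\mu(\zeta(s))$ independent of $s$ was known, there was no $q$ for which all the exponents $\mu(\zeta(s))$ were known, and no exponent $w_n$ with $n\ge2$ had been computed for any of these numbers.

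For some real numbers defined by Mahler equations, the irrationality exponent is known to be $2$. Bugeaud \cite{Bu} proved this for the Thue--Morse--Mahler numbers, using the non-vanishing of Hankel determinants which Allouche, Peyri\`ere, Wen, and Wen \cite{APWW} had obtained through congruences modulo $2$. Bugeaud, Han, Wen, and Yao \cite{BHWY} then treated a large class of Mahler functions whose reduction modulo a prime number is quadratic.

In this paper we determine all the exponents $\mu(\zeta(s))$ for $q=2$. For every $q$, we obtain their exact supremum, the value of $\mu(\varpi)$, and infinitely many values of $w_n$. The results are stated in Section~\ref{res}. Section~\ref{tools} contains a general criterion, which is applied in Sections~\ref{pf1} to~\ref{pf3}. We end with two remarks in Section~\ref{conc}.

\section{Results}\label{res}

Our first result concerns the zeta values.

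\begin{theorem}\label{thzeta}
For every positive integer $s$, we have
$$
\mu(\zeta(s))\le q .
$$
In particular, if $q=2$, then $\mu(\zeta(s))=2$ for every $s\ge1$. Furthermore, if $q-1$ does not divide $s$, then
$$
w_{q^r-1}(\zeta(s))=q^r-1
$$
for every $r\ge1$ such that $q^r\ge s^2$.
\end{theorem}

\noindent{\it Remark.} The bound $q$ is attained. Put $\ell_k=\prod_{j=1}^k(\theta-\theta^{q^j})$. For $1\le s\le q$ we have Carlitz's formula $\zeta(s)=\sum_{k\ge0}\ell_k^{-s}$, see \cite[Chapter 5]{Th}, and the partial sums show that $\mu(\zeta(s))\ge q$.

\medskip

When $q-1$ divides $s$, the number $\zeta(s)$ belongs to the field $K(\varpi)$. We are able to treat every irrational element of this field.

\begin{theorem}\label{thfield}
Let $R=R_1/R_2$ be a non-constant element of $K(X)$, where $R_1$ and $R_2$ are in $A[X]$ and are coprime in $K[X]$. Let $h$ be the greatest common divisor of the exponents of $X$ which occur in $R_1$ or in $R_2$. Then, for every sufficiently large integer $r$, we have
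$$
w_n(R(\varpi))=n\quad\hbox{for}\quad n=\frac{q^r-1}{\gcd(h,q^r-1)}-1 .
$$
If $R=X^h$, this holds for every $r\ge1$ for which $n\ge1$.
\end{theorem}

For $q=2$ we have $K(\varpi)=K(\tpi)$, and the conclusion of Roth's theorem holds throughout this field.

\begin{theorem}\label{thtwo}
If $q=2$, then every element of $K(\tpi)\setminus K$ has irrationality exponent $2$.
\end{theorem}

We derive two consequences.

\begin{corollary}\label{corpi}
For every $q$, we have
$$
\mu(\varpi)=\max\{2,q-1\},
$$
and $w_n(\varpi)=n$ for every positive integer $n$ of the form $q^r-2$. If $q$ is odd and $s$ is an odd multiple of $(q^2-1)/2$, then $\mu(\zeta(s))=2$.
\end{corollary}

\begin{corollary}\label{corS}
For every $q$, the numbers $\zeta(s)$ and the elements of $K(\varpi)\setminus K$ are $S$-numbers, and each of them satisfies $w_n=n$ for infinitely many $n$.
\end{corollary}

The following questions are not answered here.

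\begin{problem}
Determine $\mu(\zeta(s))$ for every $s$ when $q\ge3$. For $q=2$, is $w_n(\tpi)$ equal to $n$ for every $n$?
\end{problem}

Let us outline the proofs. Following Anderson and Thakur \cite{AT} and Denis \cite{De00}, we express our numbers by means of a series $g(t,z)$ in two variables, evaluated at $t=\theta$ and $z=\theta^{-q^k}$. This series satisfies a Mahler equation with respect to $z\mapsto z^q$. When $t$ is specialized to an element of $\F_{q^r}$, the $r$-th iterate of this substitution becomes a power of the Frobenius map, and $g$ becomes an algebraic function of $z$, of some degree $n+1$. Liouville's inequality for this algebraic function is optimal in degree $n$, and it lifts to $g$. The specialization of $t$ thus plays the role which reduction modulo a prime number plays in \cite{APWW,BHWY}. Finally, we pass from $g$ to its values by means of Hermite--Pad\'e approximants.

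\section{A criterion for the equality $w_n=n$}\label{tools}

We write $\ord$ for the order of vanishing at $z=0$.

\begin{definition}
Let $\E$ be a field and $n\ge1$. A series $g$ in $\E((z))$ is $n$-badly approximable over $\E$ if there is a constant $C$ such that
$$
\ord(P_0+P_1g+\cdots+P_ng^n)\le(n+1)\max_i\deg P_i+C
$$
for all $P_0,\ldots,P_n$ in $\E[z]$, not all zero.
\end{definition}

\begin{lemma}\label{bad}
Let $\E$ be a field, $n\ge1$, and $g$ in $\E((z))$.
\begin{enumerate}
\item[(i)] If $g$ is $n$-badly approximable, then so is its image under any element of ${\rm PGL}_2(\E(z))$.
\item[(ii)] If $g$ is algebraic of degree $n+1$ over $\E(z)$, then it is $n$-badly approximable.
\item[(iii)] Let $\cO$ be a discrete valuation ring with fraction field $\E$ which contains the coefficients of $g$. If the reduction of $g$ is $n$-badly approximable over the residue field of $\cO$, then $g$ is $n$-badly approximable over $\E$.
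\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $g^*=(ag+b)/(cg+d)$, with $a,b,c,d$ in $\E[z]$ and $ad\ne bc$. Then
$$
(cg+d)^n\sum_iP_i\,(g^*)^i=\sum_iP_i^*g^i,
$$
where the polynomials $P_i^*$ are not all zero and have degree at most $\max_i\deg P_i+O(1)$.

(ii) By (i), we may assume that $g$ is integral over $\E[z]$, so that it lies in $\E[[z]]$. Put $\eta=\sum_iP_ig^i$. The determinant $\Delta$ of the multiplication by $\eta$ on the free $\E[z]$-module $\E[z][g]$ is a nonzero polynomial of degree at most $(n+1)\max_i\deg P_i+O(1)$. By the Cayley--Hamilton theorem, $\eta$ divides $\Delta$ in $\E[z][g]$. Thus $\ord\eta\le\ord\Delta\le\deg\Delta$.

(iii) After multiplication by an element of $\E^\times$, the $P_i$ are in $\cO[z]$ and their reductions are not all zero. Reduction does not increase their degrees and does not decrease the order of $\sum_iP_ig^i$.
\end{proof}

Let $t,y,z$ be indeterminates. Denote by $\cR$ the ring of Laurent series $\sum_{m\ge m_0}c_m(t)z^m$ with $c_m$ in $\F_q[t]$ and $\deg c_m=O(m)$ as $m$ tends to infinity. For $k\ge1$, set
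$$
z_k=\theta^{-q^k},\qquad y_k=\prod_{1\le j<k}\bigl(1-\theta^{1-q^j}\bigr).
$$
Then $|y_k|=1$, the product $\theta^{q^k}y_k$ is in $A$, and $y_k$ tends to $\varpi$. For $U$ in $\cR[y]$, the series
$$
U[k]=U(\theta,y_k,z_k)
$$
converges when $k$ is large. If $U$ is nonzero, with lowest term $u(t,y)z^m$, then $U[k]/z_k^m$ tends to $u(\theta,\varpi)$. This limit is nonzero, because $\varpi$ is transcendental over $K$. Consequently, for $k$ large,
\begin{equation}\label{eval}
U[k]\ne0\quad\hbox{and}\quad\deg U[k]=-(\ord U)\,q^k+O_U(1).
\end{equation}

\begin{proposition}\label{crit}
Let $\xi$ in $K_\infty$ be transcendental and let $n\ge1$. Let $U,V$ be nonzero elements of $\cR[y]$ such that $U/V$ is $n$-badly approximable over $\F_q(t,y)$. Assume that, for every large $k$, there are $a_k,b_k,c_k$ in $A$, of degree $O(q^k)$ and with $a_kc_k\ne0$, such that
$$
\frac{U[k]}{V[k]}=\frac{a_k\xi+b_k}{c_k}.
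$$
Then $w_n(\xi)=n$.
\end{proposition}

\begin{proof}
Put $\E=\F_q(t,y)$ and $d=n+1$. Multiplying $U$ and $V$ by the same power of $z$, we may assume that they involve no negative power of $z$. For a vector $P=(P_0,\ldots,P_n)$ in $\E[z]^d$, write $\deg_zP=\max_i\deg_zP_i$ and
$$
L(P)=\sum_{i=0}^nP_i\,U^iV^{n-i}.
$$
By assumption, there is an integer $C\ge0$ such that
\begin{equation}\label{zero}
\ord L(P)\le d\deg_zP+C,\quad P\ne0 .
\end{equation}
Let $e\ge1$ be an integer which bounds the degrees in $y$ of the $U^iV^{n-i}$.

\smallskip
\noindent{\it Step 1: construction of approximants.}
Let $N\ge1$ and set
$$
m=\lfloor\sqrt{deN}\rfloor+dC+1 .
$$
Let $W$ be the $\F_q(t)$-vector space of the vectors $P$ in $\F_q(t)[y,z]^d$ such that
$$
\deg_zP<N+m,\quad\deg_yP<m,\quad\ord L(P)\ge dN .
$$
Counting unknowns and equations gives
\begin{equation}\label{dimW}
\dim W\ge d(N+m)m-dN(m+e)=dm^2-deN .
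\end{equation}
We claim that $W$ spans $\E(z)^d$ over $\E(z)$.

We use twice the following observation. Let $\kappa$ be a field. Consider a $\kappa$-vector space of vectors with entries in $\kappa[x]$, whose span over $\kappa(x)$ has dimension $\rho$ and whose nonzero elements have at most $\nu$ distinct degrees. Then its dimension is at most $\rho\nu$. Indeed, vectors whose leading coefficient vectors are independent over $\kappa$ are independent over $\kappa(x)$, so each quotient of the filtration by the degree has dimension at most $\rho$.

Assume that the claim is false, and let $W'$ be the $\E$-span of $W$. By \eqref{zero}, every nonzero $P$ in $W'$ satisfies $N-C\le\deg_zP<N+m$. The observation, with $\kappa=\E$ and $x=z$, gives $\dim_\E W'\le(d-1)(m+C)$. Now identify $P$ with the list of its coefficients with respect to $z$. The observation, with $\kappa=\F_q(t)$ and $x=y$, gives
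$$
\dim W\le m\dim_\E W'\le(d-1)m(m+C).
$$
Together with \eqref{dimW}, this yields $m(m-(d-1)C)\le deN$, contrary to the choice of $m$. The claim is proved.

Clearing denominators, we obtain vectors $P^{(0)},\ldots,P^{(n)}$ in $W$, with entries in $\F_q[t,y,z]$ and with nonzero determinant.

\smallskip
\noindent{\it Step 2: specialization.}
For $0\le j\le n$ and $k$ large, set
$$
G_j(X)=\theta^{(N+2m)q^k}\sum_{i=0}^nP^{(j)}_i[k]\,(a_kX+b_k)^i\,c_k^{\,n-i}.
$$
These polynomials are in $A[X]$ and have degree at most $n$. By \eqref{eval}, applied to the determinant of the $P^{(j)}$, they are linearly independent over $K$. Moreover,
$$
G_j(\xi)=\theta^{(N+2m)q^k}\,c_k^n\,V[k]^{-n}\,L(P^{(j)})[k].
$$
Hence \eqref{eval} shows that there is a constant $C_1$, independent of $N$ and $k$, such that
\begin{align*}
\log_qH(G_j)&\le(N+2m+C_1)q^k,\\
\deg G_j(\xi)&\le(-nN+2m+C_1)q^k,
\end{align*}
as soon as $k$ is large enough in terms of $N$.

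Let $0<\eps<1/n$. Since $m=O(\sqrt N)$, there is an integer $N_0\ge1/\eps$ such that $2m+C_1\le\eps N$ for $N\ge N_0$. Let $x$ be a large real number. Choose $k$ with $N_0\le x/q^k<qN_0$, and put $N=\lceil x/q^k\rceil$ and $M=Nq^k$. Only finitely many values of $N$ occur, and $k$ tends to infinity with $x$. Thus, for every large $x$, we have found $M$ with $x\le M\le(1+\eps)x$ and independent polynomials $G_0,\ldots,G_n$ satisfying
\begin{equation}\label{G}
\log_qH(G_j)\le(1+\eps)M,\quad\deg G_j(\xi)\le(-n+\eps)M .
\end{equation}

\smallskip
\noindent{\it Step 3: conclusion.}
We finish with Siegel's determinant argument. Let $G$ in $A[X]$ have degree at most $n$ and large height $q^b$. Apply Step 2 with $x=(b+1)/(1-n\eps)$. We can select $n$ of the $G_j$ which, together with $G$, are linearly independent. The determinant of the coefficients of these $n+1$ polynomials is a nonzero element of $A$. It is unchanged if the column of constant terms is replaced by the column of values at $\xi$. Expanding it and using \eqref{G}, we get
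$$
0\le\max\bigl\{\deg G(\xi)+n(1+\eps)M,\ b-(1-n\eps)M\bigr\}.
$$
The second term is negative. Therefore
$$
\deg G(\xi)\ge-\frac{n(1+\eps)^2}{1-n\eps}\,(b+1).
$$
Letting $\eps$ tend to $0$ gives $w_n(\xi)\le n$. The reverse inequality always holds.
\end{proof}

We will use the following notation. Let $c$ be an element of degree $r$ over $\F_q$ and put $Q=q^r$. We denote by $\cO_c$ the localization of $\F_q[t,y]$ at the prime ideal generated by the minimal polynomial of $c$ in $\F_q[t]$. This is a discrete valuation ring with fraction field $\F_q(t,y)$ and residue field $\F_Q(y)$, and reduction amounts to setting $t=c$.

\section{Proof of Theorem \ref{thzeta}}\label{pf1}

We rely on the following result of Anderson and Thakur \cite[Section 3.7]{AT}. For every $s\ge1$, there exist a nonzero $\Gamma_s$ in $A$ and a polynomial $H_s(t,Y)$ in $\F_q[t,Y]$, with $\deg_YH_s<sq/(q-1)$, such that
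\begin{equation}\label{AT}
\Gamma_s\,\zeta(s)=\sum_{i\ge0}\frac{H_s(\theta,\theta^{q^i})}{\ell_i^{\,s}} .
\end{equation}

Write $Y=1/z$ and define
$$
f(t,z)=\sum_{i\ge0}\frac{H_s(t,Y^{q^i})}{\prod_{j=1}^i(t-Y^{q^j})^s}.
$$
By the bound for $\deg_YH_s$, the order of the $i$-th term tends to infinity with $i$. Since $(t-Y^{q^j})^{-1}=-z^{q^j}/(1-tz^{q^j})$, every monomial $t^az^m$ occurring in one of the terms satisfies $a\le m/q+O(1)$, uniformly in $i$. Hence $f$ is in $\cR$, and it can be evaluated term by term at $(\theta,z_k)$. We get
\begin{equation}\label{tail}
\Gamma_s\,\zeta(s)=\sum_{i<k}\frac{H_s(\theta,\theta^{q^i})}{\ell_i^{\,s}}+\frac{f[k]}{\ell_k^{\,s}}.
\end{equation}
It also follows from the definition that
\begin{equation}\label{mahlerf}
f(t,z^q)=(t-Y^q)^s\bigl(f(t,z)-H_s(t,Y)\bigr).
\end{equation}

As $\zeta(s)$ is irrational, \eqref{tail} shows that $f$ is not in $\F_q[t,Y]$. We can thus write
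$$
f=f_0+\delta(t)\,g,
$$
where $f_0$ is in $\F_q[t,Y]$, the polynomial $\delta$ is nonzero, and $g$ is a series in $z\F_q[t][[z]]$ whose coefficients have no common factor. Clearly, $g$ is in $\cR$. Since $\ell_i$ divides $\ell_k$ for $i\le k$ and $\deg\ell_k=O(q^k)$, it follows from \eqref{tail} that
\begin{equation}\label{affine}
g[k]=\frac{a_k\zeta(s)+b_k}{c_k},
\end{equation}
with $a_k,b_k,c_k$ as in Proposition \ref{crit}. By \eqref{mahlerf}, the series
$$
g(t,z^q)-(t-Y^q)^sg(t,z)
$$
involves no positive power of $z$. It therefore belongs to $\F_q[t,Y]$.

Let $c$ have degree $r$ over $\F_q$ and put $g_c=g(c,z)$. This is a nonzero element of $z\F_Q[[z]]$, and $g_c(z^Q)=g_c^Q$. Iterating the last relation $r$ times, we obtain
\begin{equation}\label{AS}
g_c^Q=D^sg_c+B,\quad\hbox{where}\quad D=\prod_{j=1}^r(c-Y^{q^j}),\quad B\in\F_Q[Y].
\end{equation}
Thus $g_c$ is integral over $\F_Q[Y]$. It is not in $\F_Q[Y]$, so it is not in $\F_Q(Y)=\F_Q(z)$. Its degree $d_c$ over $\F_Q(z)$, which is also its degree over $\F_Q(y,z)$, satisfies $2\le d_c\le Q$. By Lemma \ref{bad} (ii) and (iii), applied with $\cO_c$, the series $g$ is $(d_c-1)$-badly approximable over $\F_q(t,y)$. In view of \eqref{affine}, Proposition \ref{crit} with $U=g$ and $V=1$ gives
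\begin{equation}\label{wdc}
w_{d_c-1}(\zeta(s))=d_c-1 .
\end{equation}
Taking $r=1$, we get $w_1(\zeta(s))\le d_c-1\le q-1$. This proves the first assertion.

Assume now that $q-1$ does not divide $s$ and that $Q\ge s^2$. By \eqref{wdc}, it remains to show that $d_c=Q$. Choose $\lambda$ with $\lambda^{Q-1}=D^s$. The roots of the separable polynomial $X^Q-D^sX-B$ are the $g_c+x\lambda$, with $x$ in $\F_Q$. Its Galois group $\mathcal G$ over $\F_Q(z)$ acts faithfully on them through affine maps
$$
x\mapsto\chi(\sigma)x+\beta(\sigma),\quad\chi(\sigma)=\sigma(\lambda)/\lambda\in\F_Q^\times .
$$
Let $\nu$ be the order of $\chi(\mathcal G)$, so that $\lambda^\nu$ is in $\F_Q(z)$. The elements $c^{1/q^j}$, $1\le j\le r$, are distinct, so $D$ has a zero of order exactly $q$ at $Y=c^{1/q}$. Hence $Q-1$ divides $s\nu$. It follows that $\nu>1$ and
$$
\nu\ge\frac{Q-1}{s}>\sqrt Q-1 .
$$
Consequently, $\chi(\mathcal G)$ lies in no proper subfield of $\F_Q$, and it spans $\F_Q$ over $\F_p$.

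The translations in $\mathcal G$ form an additive subgroup of $\F_Q$ which is stable under multiplication by $\chi(\mathcal G)$. This subgroup is therefore $\{0\}$ or $\F_Q$. Suppose that it is $\{0\}$. Then $\mathcal G$ is cyclic and is generated by an affine map with multiplier different from $1$. So it fixes a root $\rho$, which lies in $\F_Q(z)$. The nonzero element $g_c-\rho$ of $\F_Q((z))$ satisfies $(g_c-\rho)^{Q-1}=D^s$, whence
$$
\ord(g_c-\rho)=-\frac{s(q+q^2+\cdots+q^r)}{Q-1}=-\frac{sq}{q-1}.
$$
This is not an integer, a contradiction. Thus $\mathcal G$ contains all the translations, and $d_c=Q$. \qed

\section{Proof of Theorem \ref{thfield}}\label{pf2}

The product
$$
F(t,z)=\prod_{j\ge0}\bigl(1-tz^{q^j}\bigr)
$$
belongs to $\cR$ and satisfies $\varpi=y_kF[k]$ for $k\ge1$. Up to normalization, it is the inverse of the Anderson--Thakur function, whose values at roots of unity were studied by Angl\`es and Pellarin \cite{AP}.

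Replacing $\theta$ by $t$ in their coefficients, we view $R_1$ and $R_2$ as elements of $\F_q[t,X]$. Set
\begin{equation}\label{UV}
U=R_1(t,yF),\quad V=R_2(t,yF),\quad g=U/V .
\end{equation}
Then $U$ and $V$ are nonzero elements of $\cR[y]$, and $U[k]/V[k]=R(\varpi)$. By Proposition \ref{crit}, we have $w_n(R(\varpi))=n$ whenever $g$ is $n$-badly approximable over $\F_q(t,y)$.

Call an element $c$ of $\overline{\F}_q$ {\it good} if no nonzero coefficient of $R_1$ or $R_2$ vanishes at $t=c$ and if $R_1(c,X)$ and $R_2(c,X)$ are coprime. All but finitely many $c$ are good, and for $R_1=X^h$, $R_2=1$, every $c$ is good. So, for $r$ as in the theorem, there is a nonzero good element $c$ of degree $r$ over $\F_q$. Put $F_c=F(c,z)$. Since $F_c(z^Q)=F_c^Q$, we have
$$
F_c^{-(Q-1)}=\prod_{j=0}^{r-1}\bigl(1-cz^{q^j}\bigr).
$$
The right-hand side has a simple zero at $z=1/c$, because $c^{q^j}\ne c$ for $1\le j<r$. By Eisenstein's criterion, $F_c$ has degree $Q-1$ over $\F_Q(y,z)$. Its conjugates are the $\omega F_c$, with $\omega$ in $\F_Q^\times$.

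The constant term $R_2(t,y)$ of $V$ is a unit of $\cO_c$. Hence $g$ is in $\cO_c[[z]]$, and its reduction is $R_c(yF_c)$, where $R_c(X)=R_1(c,X)/R_2(c,X)$. As $yF_c$ is transcendental over $\F_Q$, the equality $R_c(\omega yF_c)=R_c(yF_c)$ is equivalent to $R_c(\omega X)=R_c(X)$. By coprimality, the latter means that the substitution $X\mapsto\omega X$ multiplies $R_1(c,X)$ and $R_2(c,X)$ by the same constant. This constant is $1$, since one of the two polynomials has a nonzero constant term. The condition is thus $\omega^h=1$.

We conclude that the reduction of $g$ has degree
$$
\frac{Q-1}{\gcd(h,Q-1)}=n+1
$$
over $\F_Q(y,z)$. By Lemma \ref{bad} (ii) and (iii), the series $g$ is $n$-badly approximable. \qed

\section{Proofs of Theorem \ref{thtwo} and of the corollaries}\label{pf3}

\begin{proof}[Proof of Theorem \ref{thtwo}]
Let $q=2$ and let $R$ be a non-constant element of $K(X)$. We keep the notation \eqref{UV}, and we have to show that $g$ is $1$-badly approximable. Put $\tau=t+1$. Multiplying $R$ by a power of $\theta+1$, we may assume that $\tau$ divides neither $R_1$ nor $R_2$. The reduction of $g$ at $t=1$ is rational, so we look at the first non-vanishing correction term.

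Since $\prod_{j\ge0}(1+z^{2^j})=1/(1+z)$, we have
$$
F=\frac1{1+z}\prod_{j\ge0}\Bigl(1+\tau\,\frac{z^{2^j}}{1+z^{2^j}}\Bigr)=\frac{1+\tau\Phi}{1+z},
$$
where $\Phi$ is in $z\F_2[t][[z]]$ and reduces modulo $\tau$ to
$$
\Lambda=\sum_{j\ge0}\Bigl(\frac z{1+z}\Bigr)^{2^j}.
$$
We have $\Lambda^2+\Lambda=z/(1+z)$. As the right-hand side has a simple pole, $\Lambda$ is quadratic over $\F_2(y,z)$.

View $R$ as an element of $\F_2(t,X)$ and write its Taylor expansion as
$$
R(X(1+T))=\sum_{i\ge0}R^{[i]}(X)\,T^i .
$$
The $R^{[i]}$ are elements of $\F_2(t,X)$ without pole along $\tau=0$. Expand $R$ in $\F_2((X))[[\tau]]$, say
$$
R=\sum_{(l,j)\in\cS}\tau^lX^j,\quad\hbox{so that}\quad R^{[i]}=\sum_{(l,j)\in\cS}\binom ji\tau^lX^j .
$$
In the ring $\F_2((X))[T][[\tau]]$, we then have
\begin{equation}\label{taylor}
\sum_{i\ge1}\tau^iR^{[i]}(X)\,T^i=\sum_{(l,j)\in\cS,\ j\ne0}\tau^lX^j\bigl((1+\tau T)^j-1\bigr).
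\end{equation}
The sum on the right is not empty, since $R$ is not constant. For $j\ne0$, let $j_2$ be the largest power of $2$ dividing $j$. The term of lowest degree in $\tau$ of $(1+\tau T)^j-1$ is $(\tau T)^{j_2}$. Let $v$ be the minimum of $l+j_2$ over the pairs occurring in \eqref{taylor}. Then \eqref{taylor} is divisible by $\tau^v$, and the quotient reduces modulo $\tau$ to
$$
E(X,T)=\sum_{(l,j)\in\cS,\ j\ne0,\ l+j_2=v}X^j\,T^{j_2}.
$$
The left-hand side of \eqref{taylor} shows that $E$ is in $\F_2(X)[T]$. The last formula shows that its exponents in $T$ are powers of $2$. It also shows that $E(X,1)\ne0$, because each $j$ occurs at most once.

Now put $X_0=y/(1+z)$, so that $g=R(X_0(1+\tau\Phi))$. An element of $\F_2(t,X)$ without pole along $\tau=0$ takes at $X=X_0$ a value in $\cO_1[[z]]$. As $\Phi$ has no constant term, the series
$$
g^*=\frac{g-R(X_0)}{\tau^v}=\sum_{i\ge1}\tau^{i-v}R^{[i]}(X_0)\,\Phi^i
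$$
lies in $\cO_1[[z]]$, and its reduction is $E(X_0,\Lambda)$. Since $\Lambda^{2^a}+\Lambda$ is in $\F_2(z)$ for every $a\ge0$, we get
$$
E(X_0,\Lambda)\in E(X_0,1)\,\Lambda+\F_2(y,z),\quad\hbox{with}\quad E(X_0,1)\ne0 .
$$
So the reduction of $g^*$ is quadratic over $\F_2(y,z)$. By Lemma \ref{bad} (ii) and (iii), $g^*$ is $1$-badly approximable over $\F_2(t,y)$, and so is $g$ by Lemma \ref{bad} (i). Proposition \ref{crit} gives $w_1(R(\varpi))=1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corpi}]
Theorem \ref{thfield} with $R=X$ gives $w_n(\varpi)=n$ for $n=q^r-2\ge1$. For $q\ge3$, it follows that $w_1(\varpi)\le w_{q-2}(\varpi)=q-2$. For the reverse inequality, put $e_k=\sum_{1\le j<k}(q^j-1)$. The polynomial $\theta^{e_k}(X-y_k)$ is in $A[X]$ and has height $q^{e_k}$, and its value at $\varpi$ has degree $e_k+1-q^k$. Since $q^k/e_k$ tends to $q-1$, we get $w_1(\varpi)\ge q-2$. Thus $\mu(\varpi)=q-1$. For $q=2$, Theorem \ref{thtwo} gives $\mu(\varpi)=2$.

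If $q$ is odd and $s$ is an odd multiple of $(q^2-1)/2$, then $q-1$ divides $s$, so that $\mu(\zeta(s))=\mu(\varpi^s)$. We conclude by Theorem \ref{thfield} with $R=X^s$ and $r=2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corS}]
Let $\xi$ be one of these numbers. By Theorems \ref{thzeta} and \ref{thfield}, there is an integer $h\ge1$ such that, for every large $r$, we have $w_{n_r}(\xi)=n_r$ for some $n_r$ with $(q^r-1)/h\le n_r+1\le q^r$. Given a large $n$, let $r$ be the least integer with $q^r-1\ge h(n+1)$. Then $n\le n_r$, and
$$
w_n(\xi)\le n_r<q^r\le qh(n+1). \qedhere
$$
\end{proof}

\section{Concluding remarks}\label{conc}

\subsection{Polylogarithms}
In Section \ref{pf1} we have used only the shape of \eqref{AT}, the bound for $\deg_YH_s$, and the transcendence of the sum. Theorem \ref{thzeta} therefore holds as well for every transcendental value
$$
\sum_{i\ge0}\frac{a^{q^i}}{\ell_i^{\,s}},\quad a\in A,\quad\deg a<\frac{sq}{q-1},
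$$
of the $s$-th Carlitz polylogarithm. It suffices to replace $H_s(t,Y)$ by $a(Y)$.

\subsection{Normalization of the period}
For $q\ge3$, the period $\tpi$ is not in $K_\infty$, and an algebraic factor has to be removed before one can speak of its rational approximations. We have used its one-unit part $\varpi^{-1}$. Another common choice is $\tpi/(\theta-\theta^q)^{1/(q-1)}$. For $q=2$ the two numbers differ by a rational factor. For $q\ge3$ they differ by an irrational algebraic factor, and Corollary \ref{corpi} makes no assertion about the second one.

\end{document}
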